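\documentclass{article}
\usepackage[paperwidth=7in, paperheight=10in, margin=.875in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\ }
\allowdisplaybreaks

\begin{document}

\title{The Cauchy Problem for the $3\times3$ Polymer Flooding System with Bounded Measurable Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the non strictly hyperbolic system that describes polymer flooding in a rough porous medium. Guerra and Shen obtained weak solutions when the initial concentration and the permeability have bounded variation. We remove both hypotheses: a weak solution exists for all bounded measurable data, also in the presence of gravity. For Buckley--Leverett fluxes we introduce an entropy condition and prove uniqueness for all measurable data, vacuum included. The entropy solution exists and is strongly stable, for arbitrary measurable saturation and permeability, under a condition on the concentration which is weaker than continuity almost everywhere. If the flux decreases with the concentration, this condition is upper semicontinuity up to a null set. It is then necessary and sufficient for every initial saturation to be attained strongly by a solution.
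\end{abstract}

\section{Introduction}

We study the system
\begin{equation}\label{sys}
\begin{cases}
\partial_t s+\partial_x f(s,c,k)=0,\\
\partial_t[cs]+\partial_x[cf(s,c,k)]=0,\\
\partial_t k=0,
\end{cases}
\qquad (s,c,k)(0,\cdot)=(\bar s,\bar c,\bar k),
\end{equation}
on $\Omega=(0,+\infty)\times\R$. It describes water with saturation $s$, carrying a polymer with concentration $c$, that displaces oil in a rock with permeability $k$. The characteristic speeds $\partial_sf$, $f/s$ and $0$ can coincide. The standard assumption is that the flux is S-shaped:
\begin{itemize}
\item[\textbf{(F)}] $f=f(\sigma,\gamma,\kappa)$ belongs to $\mathbf C^2([0,1]^3)$. For each $(\gamma,\kappa)$ one has $f=0$ at $\sigma=0$, $f=1$ at $\sigma=1$, and $\partial_\sigma f=0$ at both points. Moreover, for some $\sigma^*(\gamma,\kappa)\in(0,1)$, $\partial_{\sigma\sigma}f>0$ on $[0,\sigma^*)$ and $\partial_{\sigma\sigma}f<0$ on $(\sigma^*,1]$.
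\end{itemize}

\begin{definition}\label{def:weak}
A function $(s,c,k)\in\mathbf L^\infty(\Omega,[0,1]^3)$ is a weak solution of \eqref{sys} if $k(t,x)=\bar k(x)$ and, for $j=0,1$ and all $\phi\in\mathbf C^1_c(\overline\Omega)$,
\[
\int_\Omega c^j\bigl[s\,\partial_t\phi+f(s,c,k)\,\partial_x\phi\bigr]\,dt\,dx+\int_\R\bar c^{\,j}\bar s\,\phi(0,x)\,dx=0.
\]
\end{definition}

Guerra and Shen \cite[Theorem 1.1]{GS} proved that, for S-shaped fluxes, a weak solution exists if $\bar s\in\mathbf L^\infty$ and $\bar c,\bar k\in\mathbf{BV}$. Our first theorem requires no regularity of the data.

\begin{theorem}\label{thm:weak}
Let $f:[0,1]^3\to\R$ be continuous, with $f(0,\gamma,\kappa)=0$ and $f(1,\gamma,\kappa)=1$. Assume that $\sigma\mapsto f(\sigma,\gamma,\kappa)-\sigma$ takes both signs, for each $(\gamma,\kappa)$. Then \eqref{sys} has a weak solution for every $(\bar s,\bar c,\bar k)\in\mathbf L^\infty(\R,[0,1]^3)$.
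\end{theorem}

The sign condition holds whenever $\partial_\sigma f$ vanishes at $\sigma=0$ and $\sigma=1$. It thus covers \textbf{(F)}, and also the non monotone fluxes of the model with gravity.

Definition~\ref{def:weak} contains no entropy condition, and the solutions of Theorem~\ref{thm:weak} are obtained by convex integration. We therefore also study the solution selected by smoothing the data. Assume \textbf{(F)} and set
\[
g=\frac f\sigma,\qquad e=\frac f{\sigma^2},\qquad m(\gamma,\kappa)=\max_\sigma g(\sigma,\gamma,\kappa)\ge1 .
\]
As a function of $\sigma$, the water speed $g$ first increases strictly and then decreases strictly. The function $e$ extends to a positive continuous function on $[0,1]^3$, and we fix $\mu>0$ with $\mu\le e\le1/\mu$. Let $\bar c^-(z)$ and $\bar c^+(z)$ be the essential lower and upper limits of $\bar c$ at $z$. The multifunction
\[
J(z)=[\bar c^-(z),\bar c^+(z)]
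\]
is upper semicontinuous.

We fix Borel representatives of the data, write $k=\bar k$, and define
\[
\bar\psi(x)=\int_0^x\bar s,\qquad C(y)=\bar c\bigl(\min\{z:\bar\psi(z)=y\}\bigr)
\]
for $y$ in the interior of the range of $\bar\psi$, with $C=0$ elsewhere. Then $C(\bar\psi)=\bar c$ a.e.\ on $\{\bar s>0\}$. A \emph{potential} is a Lipschitz function $\psi$ on $\overline\Omega$ with $\psi(0,\cdot)=\bar\psi$ and $0\le\partial_x\psi\le1$. By Lemma~\ref{lem:pot}, the formulas $s=\partial_x\psi$, $c=C(\psi)$ identify weak solutions with potentials that solve
\begin{equation}\label{HJ}
\partial_t\psi+f\bigl(\partial_x\psi,C(\psi),k(x)\bigr)=0
\end{equation}
almost everywhere. Here and below we identify solutions that differ only in the values of $c$ on $\{s=0\}$. The water particle with label $y$ reaches the point $x$ at the time
\[
T(x,y)=\inf\{t\ge0:\psi(t,x)<y\}\in[0,+\infty].
\]

\begin{definition}\label{def:adm}
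A potential with $-1\le\partial_t\psi\le0$ is admissible if it has the following two properties.
\begin{itemize}
\item[\textbf{(E)}] Let $\theta\in\mathbf C^1(\R)$ and $a,b\in\mathbf C^0(\R\times[0,1])$. Let $\alpha,\beta$ be primitives of $a(x,k(x))$ and $b(y,C(y))$. Suppose that $\theta(t)-\alpha(x)+\beta(\psi(t,x))$ has a local maximum at $(t,x)\in\Omega$, and let $y=\psi(t,x)$. Then there are $z\in[x-t/\mu,x]$ with $\bar\psi(z)=y$, $\gamma\in J(z)$ and $\sigma,\varphi,\kappa\in[0,1]$ such that, with $b=b(y,\gamma)$,
\[
a(x,\kappa)=\sigma b,\qquad\theta'(t)=\varphi b,\qquad b\,f(\sigma,\gamma,\kappa)\le\theta'(t).
\]
\item[\textbf{(S)}] If $z<x<x'$ and $\gamma\in J(z)$, then
\[
T(x',\bar\psi(z))\ge T(x,\bar\psi(z))+\int_x^{x'}\frac{d\xi}{m(\gamma,k(\xi))}.
\]
\end{itemize}
An entropy solution is a weak solution whose potential is admissible.
\end{definition}

Changing all signs, \textbf{(E)} also holds at local minima, with the inequality reversed. It is the viscosity condition for \eqref{HJ}, with test functions adapted to the coefficients. For constant $\bar c,\bar k$ it selects the Kruzhkov solution. Condition \textbf{(S)} says that a particle obeys the speed limits of its immediate neighbors. Through $J$, the values of $\bar c$ on $\{\bar s=0\}$ are part of the data.

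We say that a sequence of data \emph{converges} if
\begin{equation}\label{conv}
\begin{gathered}
\bar s_n\overset*\rightharpoonup\bar s,\qquad(\bar c_n,\bar k_n)\to(\bar c,\bar k)\ \text{ in }\mathbf L^1_{loc},\\
\operatorname{dist}(\gamma_n,J(z))\to0\quad\text{whenever }z_n\to z,\ \gamma_n\in J_n(z_n).
\end{gathered}
\end{equation}
The last requirement holds for mollifications, and whenever $\bar c_n\to\bar c$ in $\mathbf L^\infty$.

\begin{theorem}\label{thm:main}
Assume \textbf{(F)} and let $(\bar s,\bar c,\bar k)\in\mathbf L^\infty(\R,[0,1]^3)$.
\begin{enumerate}[(i)]
\item There is exactly one admissible potential $\psi$, hence at most one entropy solution. Under \eqref{conv}, the admissible potentials $\psi_n$ converge to $\psi$ locally uniformly.
\item Suppose that
\begin{equation}\label{R}
m(\bar c(z),\kappa)=\min_{\gamma\in J(z)}m(\gamma,\kappa)\qquad\text{for a.e. }z\text{ and all }\kappa.
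\end{equation}
Then the entropy solution exists, and
\begin{equation}\label{trace}
\lim_{r\to0+}\frac1r\int_0^r\!\!\int_{-R}^R|s(t,x)-\bar s(x)|\,dx\,dt=0\qquad\text{for all }R>0.
\end{equation}
\item If \eqref{conv} holds and the limit data satisfy \eqref{R}, then $s_n=\partial_x\psi_n$ and $c_n=C_n(\psi_n)$ satisfy $(s_n,c_ns_n)\to(s,cs)$ strongly in $\mathbf L^1_{loc}(\Omega)$.
\end{enumerate}
\end{theorem}

Condition \eqref{R} involves neither $\bar s$ nor $\bar k$. It holds if $\bar c$ is continuous almost everywhere, and so for all the data considered in \cite{GS}. In the usual model, where the polymer slows the water down, it is sharp.

\begin{theorem}\label{thm:sharp}
Assume \textbf{(F)}, and let $f$ be strictly decreasing in $\gamma$ for $0<\sigma<1$. For $\bar c,\bar k\in\mathbf L^\infty(\R,[0,1])$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\bar c$ coincides a.e.\ with an upper semicontinuous function;
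\item for every $\bar s$ there is an entropy solution satisfying \eqref{trace};
\item for every $\bar s$ there is a weak solution satisfying \eqref{trace}.
\end{enumerate}
Moreover, there are data with constant $\bar s$ and $\bar k$ that have no entropy solution at all.
\end{theorem}

For constant $k$, existence goes back to Temple \cite{T}. Shen \cite{S16} included gravity, and Tveito and Winther \cite{TW} proved uniqueness and stability for regular concentrations. Bressan, Guerra and Shen \cite{BGS} used Hamilton--Jacobi comparison to obtain a unique vanishing viscosity limit for scalar laws with regulated flux. In Lagrangian coordinates this applies to polymer flooding away from the vacuum. Matveenko and Rastegaev \cite{MR} proved uniqueness of piecewise smooth solutions for the model with adsorption. The admissibility criteria for contact discontinuities are compared in \cite{PPM}, and they can differ when $f$ is not monotone in $\gamma$. We do not examine whether the front tracking limits of \cite{GS} satisfy Definition~\ref{def:adm}. Our entropy theory does not cover gravity.

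The entropy production in \cite{GS} is controlled by the total variations of $\bar c$ and $\bar k$, so that argument is not available here. We work instead with $T$. This amounts to using $x$ as the evolution variable and $y$ as the space variable, coordinates which appear in \cite{S17,BGS,MR}. The Hamiltonian is then non convex and merely measurable in both variables, and the vacuum makes the gradient unbounded. Several ingredients come from Hamilton--Jacobi theory:
\begin{itemize}
\item the additive correction for measurable dependence on time, due to Ishii \cite{I};
\item the use of essential limits for measurable dependence on space, as in Camilli and Siconolfi \cite{CS};
\item flux limiters, of which \textbf{(S)} is an instance, from Imbert and Monneau \cite{IM} (see \cite{B} for a junction with time measurable data);
\item the reduction to a stationary problem, as in Lions and Souganidis \cite{LS}, and the shifted penalization of Soner \cite{So}.
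\end{itemize}
The proof of Theorem~\ref{thm:weak} adapts the pyramid construction for differential inclusions \cite{DM}, and the controlled uniform convergence of \cite{MS}, to measurable coefficients.

Section~\ref{sec:weak} proves Theorem~\ref{thm:weak}. Section~\ref{sec:adm} constructs admissible potentials and finds the equation that they solve. Section~\ref{sec:vac} contains the estimate near the vacuum which is used in Section~\ref{sec:uniq} to prove uniqueness. Section~\ref{sec:strong} establishes strong convergence and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}.

\section{Weak Solutions}\label{sec:weak}

Let $\psi$ be a potential and $G$ a bounded Borel function. We use the standard formulas
\begin{equation}\label{chain}
\nabla\int_0^{\psi}G=G(\psi)\nabla\psi\ \text{ a.e.},\qquad
\int_{x_1}^{x_2}G(\psi)\,\partial_x\psi\,dx=\int_{\psi(t,x_1)}^{\psi(t,x_2)}G .
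\end{equation}
In particular $\partial_x\psi=0$ a.e.\ on the preimage of a null set. If potentials $\psi_n$ converge to $\psi$ locally uniformly and $\partial_x\psi_n\to\partial_x\psi$ in $\mathbf L^1_{loc}$, then
\begin{equation}\label{comp}
G(\psi_n)\to G(\psi)\quad\text{locally in measure on }\{\partial_x\psi>0\}.
\end{equation}
This is clear for continuous $G$. It follows in general from \eqref{chain}, by approximating $G$ in $\mathbf L^1_{loc}$.

\begin{lemma}\label{lem:pot}
If a potential solves \eqref{HJ} a.e., then $(\partial_x\psi,C(\psi),k)$ is a weak solution. Under \textbf{(F)}, every weak solution has this form.
\end{lemma}

\begin{proof}
The gradients of $\psi$ and of $\int_0^\psi C$ are $(-f,s)$ and $(-cf,cs)$. This gives the first claim.

Conversely, a weak solution yields Lipschitz functions $\psi,\Psi$ with these gradients and with initial values $\bar\psi$ and $\int_0^x\bar c\bar s$. The function $w=\Psi-\int_0^\psi C$ vanishes at $t=0$, and $\nabla w=(c-C(\psi))\nabla\psi$. Hence $s\,\partial_t|w|+f\,\partial_x|w|=0$ a.e., and so $\partial_t(|w|s)+\partial_x(|w|f)=0$. Since $0\le f\le s/\mu$, integration over cones gives $ws=0$. Thus $\partial_xw=0$, that is $c=C(\psi)$, a.e.\ on $\{s>0\}$.
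\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Write $D\psi=(\partial_x\psi,-\partial_t\psi)$, and let $\mathcal E(\psi)$ be the absolute value of the left hand side of \eqref{HJ}.

\step1 For each $(\gamma,\kappa)$ there is a compact interval in $(0,1)$ on which $f<1$ and at whose ends $f-\sigma$ has strictly opposite signs. To find it, move from a point where $f<\sigma$ towards one where $f>\sigma$, and stop when $f-\sigma$ first reaches a small positive value. The same interval works for nearby parameters. By compactness there is $\delta\in(0,1)$ such that, for every $(\gamma,\kappa)$, the quotient $f/\sigma$ takes every value in $(1-\delta,1+\delta)$ at some point where $f<1$.

Let $U(\gamma,\kappa)$ be the interior of the convex hull of
\[
\{(0,0),(1,1)\}\cup\bigl\{(\sigma,\varphi):\ \varphi=f(\sigma,\gamma,\kappa)<1,\ |\varphi-\sigma|<\delta\sigma\bigr\}.
\]
These sets have the following properties.
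\begin{enumerate}[(i)]
\item The condition $q\in U(\gamma,\kappa)$ is open in $(q,\gamma,\kappa)$. Indeed, $q$ is interior to the hull of finitely many of the above points, and these move continuously with $(\gamma,\kappa)$.
\item $U(\gamma,\kappa)$ lies in $(0,1)^2\cap\{|\varphi-\sigma|<\delta\sigma\}$, and it contains $(\sigma,\sigma)$ for $0<\sigma<1$.
\item If $q\in U(\gamma_0,\kappa_0)$, then for all small $\lambda>0$ the point $\lambda q$ belongs to every $U(\gamma,\kappa)$. For a single $(\gamma,\kappa)$ this follows from the choice of $\delta$. Uniformity follows from (i), compactness and convexity.
\end{enumerate}
Let $\mathcal S$ be the set of potentials with $D\psi\in U(C(\psi),k)\cup\{(0,0),(1,1)\}$ a.e. By (ii), it contains $\bar\psi(x-t)$.

\step2 Let $P_0=(t_0,x_0)$, and let $x_0,y_0$ be Lebesgue points of $k,C$, with values $\kappa_0,\gamma_0$. For $q=(\sigma,\varphi)\in U(\gamma_0,\kappa_0)$ set
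\[
a(x)=\begin{cases}\sigma/\varphi&\text{if }|k(x)-\kappa_0|<\rho,\\1&\text{otherwise,}\end{cases}
\qquad
b(y)=\begin{cases}1/\varphi&\text{if }|C(y)-\gamma_0|<\rho,\\V&\text{otherwise,}\end{cases}
\]
and define a Lipschitz function $\psi_q$ by
\[
\int_{y_0}^{\psi_q(t,x)}b=\int_{x_0}^xa-(t-t_0).
\]
Then $D\psi_q=(a/b,1/b)$ equals $q$ where both coefficients are within $\rho$ of $\kappa_0,\gamma_0$. Elsewhere it equals $(\varphi,\varphi)$, $(1/V,1/V)$ or $q/(V\varphi)$. By (i)--(iii), for $\rho$ small and $V$ large we have $D\psi_q\in U(C(\psi_q),k)$ a.e. The same holds for all time translates of $\psi_q$. Moreover $\psi_q$ is differentiable at $P_0$, with $D\psi_q(P_0)=q$.

\step3 Let $\psi\in\mathcal S$ and let $O\subset\Omega$ be bounded and open. We claim that there are $\tilde\psi\in\mathcal S$ for which both $\|\tilde\psi-\psi\|_\infty$ and $\int_O\mathcal E(\tilde\psi)$ are arbitrarily small.

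Let $B$ be the set of points $P_0\in O$ of differentiability of $\psi$ such that $x_0$ and $y_0=\psi(P_0)$ are Lebesgue points as above and $D\psi(P_0)\in U(\gamma_0,\kappa_0)$. We have $\mathcal E(\psi)=0$ a.e.\ in $O\setminus B$.

Fix $\ve>0$ and $P_0\in B$. Choose finitely many $q_i=(\sigma_i,\varphi_i)\in U(\gamma_0,\kappa_0)$ with $|\varphi_i-f(\sigma_i,\gamma_0,\kappa_0)|<\ve$, whose convex hull contains $D\psi(P_0)$ in its interior. Take $\rho$ so small that these inequalities persist for parameters within $\rho$ of $\gamma_0,\kappa_0$, and set $\pi_r(t,x)=\min_i\psi_{q_i}(t-r,x)$. As $r\to0$,
\[
\frac{(\pi_r-\psi)(P_0+r\zeta)}r\to\min_i\bigl\{\varphi_i+\nabla(\psi_{q_i}-\psi)(P_0)\cdot\zeta\bigr\}
\]
locally uniformly in $\zeta$. The limit is positive at $0$ and tends to $-\infty$ at infinity. Hence there is $R$ such that, for small $r$, we have $\pi_r>\psi$ on the disc $B_{r/R}(P_0)$ and $\pi_r<\psi$ on $\partial B_{Rr}(P_0)$.

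Replacing $\psi$ by $\pi_r$ on the compact set $F_r=\{\pi_r\ge\psi\}\cap\overline B_{Rr}(P_0)\subset O$ gives an element of $\mathcal S$, at distance $O(r)$ from $\psi$. By the Lebesgue property, $\mathcal E(\pi_r)<\ve$ on $F_r$ outside a set of measure $o(r^2)$. So the mean of $\mathcal E(\pi_r)$ over $F_r$ is less than $2\ve$ for small $r$.

The sets $F_r$ shrink regularly to $P_0$. By Vitali's covering theorem, finitely many disjoint sets of this kind cover $B$ up to a set of measure $\ve$. Making the replacement on each of them proves the claim.

\step4 Let $O_n=(0,n)\times(-n,n)$. We choose inductively $\psi_n\in\mathcal S$ and $0<\ve_n\le\ve_{n-1}/2$ such that $\int_{O_n}\mathcal E(\psi_n)\le1/n$ and $\|\psi_{n+1}-\psi_n\|_\infty\le\ve_n$. Here $\ve_n$ is taken so small that
\[
\Bigl|\int_{O_j}\nabla\psi_n\cdot\nabla(\phi-\psi_n)\Bigr|\le\frac1n
\quad\text{if } j\le n,\ |\nabla\phi|\le2,\ \|\phi-\psi_n\|_\infty\le2\ve_n .
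\]
This is possible because uniform convergence of equi-Lipschitz functions implies weak convergence of their gradients. The sequence converges uniformly to a potential $\psi$. Taking $\phi=\psi$, we find $\nabla\psi_n\to\nabla\psi$ in every $\mathbf L^2(O_j)$. By \eqref{comp} and $f(0,\gamma,\kappa)=0$ we get $\mathcal E(\psi)=0$ a.e. Lemma~\ref{lem:pot} concludes the proof.
\end{proof}

\section{Admissible Potentials}\label{sec:adm}

From now on we assume \textbf{(F)}. Apply \textbf{(E)} with $b=1$ and with $a$ independent of $\kappa$. It shows that an admissible potential is a viscosity subsolution of $\partial_t\psi+\mu(\partial_x\psi)^2=0$ and a supersolution of $\partial_t\psi+\mu^{-1}(\partial_x\psi)^2=0$. Comparison with the Hopf--Lax formula gives, for $\tau>0$ and nonnegative times,
\begin{align}
\psi(t+\tau,x+\xi)&\le\psi(t,x)+\frac{\xi^2}{4\mu\tau},\label{HL1}\\
\psi(t,x)&\ge\min_\xi\Bigl\{\psi(t-\tau,x-\xi)+\frac{\mu\xi^2}{4\tau}\Bigr\}.\label{HL2}
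\end{align}
We also have
\begin{equation}\label{speed}
0\le-\partial_t\psi\le\mu^{-1}\partial_x\psi,\qquad\bar\psi(x-t/\mu)\le\psi(t,x)\le\bar\psi(x).
\end{equation}
The function $T$ is upper semicontinuous, nondecreasing in $x$ and nonincreasing in $y$. If $0<T(x,y)<\infty$, then $\psi(T(x,y),x)=y$. By \eqref{HL1},
\begin{equation}\label{Tineq}
\psi(t,x)\le y,\ \ \zeta>0\quad\Longrightarrow\quad T(x+\xi,y+\zeta)\le t+\frac{\xi^2}{4\mu\zeta}.
\end{equation}

The next lemma expresses the fact that a particle which has started to move never stops.

\begin{lemma}\label{lem:T}
Let admissible potentials $\psi_n$, possibly with different data, converge locally uniformly to $\psi$. Let $(x_n,y_n)\to(x,y)$, with $y_n\le\bar\psi_n(x_n-\delta)$ for a fixed $\delta>0$. Then $T_n(x_n,y_n)\to T(x,y)$.
\end{lemma}

\begin{proof}
Clearly $\limsup T_n(x_n,y_n)\le T(x,y)$. Suppose that $T_n(x_n,y_n)<t_1<t_1+h<T(x,y)$ along a subsequence. Call $t\in[0,t_1]$ \emph{early} if, along a subsequence, $\psi_n(t,x_n')<y_n$ for some $x_n'\to x$. The time $t_1$ is early.

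Let $t>0$ be early and let $\tau=\min\{t,\mu^2h\}$. By \eqref{HL2} there are bounded $\xi_n$ with $\psi_n(t-\tau,x_n'-\xi_n)+\mu\xi_n^2/(4\tau)<y_n$. For any limit point $\xi$, \eqref{HL1} gives
\[
\psi(t-\tau,x-\xi)+\frac{\mu\xi^2}{4\tau}\le y\le\psi(t+h,x)\le\psi(t-\tau,x-\xi)+\frac{\xi^2}{4\mu(h+\tau)}.
\]
Hence $\xi=0$, and $t-\tau$ is early. After finitely many steps we find that $0$ is early. This contradicts $y_n\le\bar\psi_n(x_n-\delta)$.
\end{proof}

In particular $T$ is continuous on each set $\{y\le\bar\psi(x-\delta)\}$. For $y=\psi(t,x)$ and $\ve>0$ we have $T(x,y+\ve)\le t\le T(x,y)$. Therefore
\begin{equation}\label{inv}
T(x,\psi(t,x))\ge t,\quad\text{with equality if }\psi(t,x)<\bar\psi(x).
\end{equation}

\begin{lemma}\label{lem:closed}
Assume \eqref{conv}, and let the admissible potentials $\psi_n$ converge locally uniformly to $\psi$. Then $\psi$ is admissible. Moreover $C_n\to C$ in $\mathbf L^1_{loc}$ in the interior of the range of $\bar\psi$, and $c_n^js_n\overset*\rightharpoonup c^js$ for $j=0,1,2$.
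\end{lemma}

\begin{proof}
Fix $a,b$ and let all primitives vanish at $0$. Then $\alpha_n\to\alpha$ and
\[
\beta_n(\bar\psi_n(z))=\int_0^zb(\bar\psi_n,\bar c_n)\,\bar s_n\to\beta(\bar\psi(z))
\]
locally uniformly. By \eqref{speed}, also $\beta_n(\psi_n)\to\beta(\psi)$ locally uniformly. The choices $b=\gamma^j$ give the last two claims.

To prove \textbf{(E)}, make the maximum strict by subtracting quadratic terms in $t$ and $x$. Then apply \textbf{(E)} to $\psi_n$ at nearby maximum points, and pass to the limit using \eqref{conv}.

To prove \textbf{(S)}, let $\gamma\in J(z)$ and $r>0$. The set $J_n([z-r,z+r])$ is an interval, because $J_n$ is upper semicontinuous with connected values. Since $\bar c_n\to\bar c$ in $\mathbf L^1_{loc}$, for large $n$ it contains a point below $\bar c^-(z)+r$ and a point above $\bar c^+(z)-r$. Thus there are $z_n\to z$ and $\gamma_n\in J_n(z_n)$ with $\gamma_n\to\gamma$. Lemma~\ref{lem:T} now allows us to pass to the limit in \textbf{(S)}.
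\end{proof}

\begin{theorem}\label{thm:exist}
All data in $\mathbf L^\infty(\R,[0,1]^3)$ have an admissible potential.
\end{theorem}

\begin{proof}
Mollifications of $(\max\{\bar s,1/n\},\bar c,\bar k)$ satisfy \eqref{conv}. By Ascoli's theorem and Lemma~\ref{lem:closed}, we may therefore assume that the data are smooth, with bounded derivatives and $\inf\bar s>0$. Then $C$ is smooth and Lipschitz.

Extend $f$ by $0$ for $\sigma<0$ and by $1$ for $\sigma>1$. Let $\psi$ be the viscosity solution of \eqref{HJ} obtained by vanishing viscosity \cite{CL}. The $x$-derivative of the viscous approximation solves
\[
\partial_ts+\partial_\sigma f\,\partial_xs+\partial_\gamma f\,C's+\partial_\kappa f\,k'=\ve\,\partial_{xx}s .
\]
Since $\partial_\gamma f=\partial_\kappa f=0$ for $s\notin(0,1)$, the maximum principle gives $0\le s\le1$. Hence $\psi$ is a potential. It solves \eqref{HJ} a.e., so it satisfies $-1\le\partial_t\psi\le0$ and \eqref{speed}.

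In \textbf{(E)} the functions $\alpha,\beta$ are now $\mathbf C^1$, and we take $\gamma=C(y)$, $\kappa=k(x)$. If $b\ne0$, the function $\beta^{-1}(\alpha-\theta+\text{const})$ touches $\psi$, from above if $b>0$ and from below if $b<0$. Then \textbf{(E)} is the viscosity inequality. If $b=0$, then $\beta(\psi)$ has zero differential at the point, so $a=\theta'=0$ and \textbf{(E)} is trivial.

For \textbf{(S)}, let $y=\bar\psi(z)$ and $\gamma=C(y)$. The function $w=(y-\psi)_+$ satisfies $\partial_tw+m(\gamma,k)\partial_xw\le\text{const}\cdot w$ a.e. So if it vanishes at a point, it vanishes along the forward curve $\dot x=m(\gamma,k(x))$ from that point. This gives \textbf{(S)}.
\end{proof}

To identify the equation solved by $\psi$, we need test functions that neutralize the thin layers in which the coefficients are far from their Lebesgue values. Fix $\gamma_0,\kappa_0$ and a compact interval $I\subset[0,1]$ containing $\gamma_0$. Set
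\[
f_0(\sigma)=f(\sigma,\gamma_0,\kappa_0),\qquad m_0=\min_{\gamma\in I}m(\gamma,\kappa_0),\qquad\hat f_0(\sigma)=\min\{f_0(\sigma),m_0\sigma\}.
\]

\begin{lemma}\label{lem:bar}
Let $\sigma\in(0,1]$ and $\eta>0$. For each of the following two properties there are positive continuous functions $a(\kappa)$, $b(\gamma)$, with $a(\kappa_0)=\sigma$ and $b(\gamma_0)=1$, which have that property wherever $a\le b$:
\begin{enumerate}[(i)]
\item $b\,f(a/b,\gamma,\kappa)\ge\hat f_0(\sigma)-\eta$ for all $\kappa$ and all $\gamma$ in a neighborhood of $I$;
\item $b\,f(a/b,\gamma,\kappa)\le f_0(\sigma)+\eta$ for all $\kappa$ and $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $f$ by $1$ for $\sigma>1$. Then $g$ is uniformly continuous, unimodal on $(0,\infty)$, and tends to zero uniformly at both ends. We take $b=\sigma/\varsigma(\gamma)$ with $\varsigma(\gamma_0)=\sigma$, so that $b\,f(\sigma/b,\gamma,\kappa)=\sigma g(\varsigma(\gamma),\gamma,\kappa)$.

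(i) For $\gamma$ near $I$, the numbers $\varsigma$ with $\sigma g(\varsigma,\gamma,\kappa_0)>\hat f_0(\sigma)-\eta/2$ form a nonempty interval. This interval contains $\sigma$ when $\gamma=\gamma_0$, and the condition is open in $\gamma$. A partition of unity gives a continuous selection $\varsigma(\gamma)$ with $\varsigma(\gamma_0)=\sigma$, which we extend to a positive continuous function on $[0,1]$. Take $a=\sigma+M|\kappa-\kappa_0|$. For large $M$, the inequality $a\le b$ forces $\kappa$ to be close to $\kappa_0$. Then (i) follows because $a\ge\sigma$ and $f$ is increasing.

(ii) Take $\varsigma=\sigma(1+M|\gamma-\gamma_0|)^{\pm1}$, with the sign that moves $\varsigma$ away from the maximum point of $g(\cdot,\gamma_0,\kappa_0)$. For large $M$ we have $\sigma g(\varsigma,\gamma,\kappa_0)\le f_0(\sigma)+\eta/2$. Near $\gamma_0$ this follows from uniform continuity, and elsewhere from the decay of $g$. Take $a=\sigma/(1+M|\kappa-\kappa_0|)$. Near $\kappa_0$, (ii) follows from $a\le\sigma$. Elsewhere $b\,f(a/b,\gamma,\kappa)\le a/\mu$ is small for large $M$.
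\end{proof}

Let $\psi_n$ be admissible potentials, $(t_0,x_0)\in\overline\Omega$ and $r_n\to0+$. Suppose that
\[
\phi_n(t,x)=\frac{\psi_n(t_0+r_nt,x_0+r_nx)-y_0}{r_n}\to\phi(t,x)
\]
locally uniformly on $\overline\Omega$. We call $(\phi_n)$ a \emph{blow-up of type} $(\gamma_0,\kappa_0,I)$ if
\begin{itemize}
\item $k_n(x_0+r_n\,\cdot)\to\kappa_0$ and $C_n(y_0+r_n\,\cdot)\to\gamma_0$ in $\mathbf L^1_{loc}$;
\item the distance from $I$ of the values $\gamma$ allowed in \textbf{(E)} at $(t_0+r_nt,x_0+r_nx)$ tends to zero, uniformly for bounded $(t,x)$.
\end{itemize}
The functions $\phi_n$ inherit \textbf{(E)}, with the rescaled coefficients. Given $a,b$ from Lemma~\ref{lem:bar}, we denote by $\alpha_n,\beta_n$ the primitives formed with these coefficients and vanishing at $0$. Then $\alpha_n(x)\to\sigma x$ and $\beta_n(y)\to y$ locally uniformly.

\begin{lemma}\label{lem:blow}
The limit $\phi$ of a blow-up is a viscosity subsolution of $\partial_t\phi+\hat f_0(\partial_x\phi)=0$ and a viscosity supersolution of $\partial_t\phi+f_0(\partial_x\phi)=0$.
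\end{lemma}

\begin{proof}
It suffices to test with paraboloids $\chi_1(t)+\chi_2(x)$ that touch $\phi$ strictly at a point $(t,x)$. We have $\sigma=\chi_2'(x)\in[0,1]$. If $\sigma=0$, then $\chi_1'(t)=0$ by \eqref{speed}, and there is nothing to prove.

Let $\sigma>0$. For contact from above, take $a,b$ as in Lemma~\ref{lem:bar}(i). The functions $\beta_n(\phi_n)-\alpha_n+\sigma x-\chi_1-\chi_2$ have local maxima at points tending to $(t,x)$. Passing to the limit in \textbf{(E)}, we find $\gamma\in I$ and $\kappa$ with $a\le b$ and $b\,f(a/b,\gamma,\kappa)\le-\chi_1'(t)$. Hence $\chi_1'(t)+\hat f_0(\sigma)\le\eta$, where $\eta$ is arbitrary. For contact from below, use Lemma~\ref{lem:bar}(ii) in the same way.
\end{proof}

Call $(t,x)\in\Omega$ a \emph{regular point} if $\psi$ is differentiable there with $\partial_x\psi>0$, the equation $\bar\psi(z)=y:=\psi(t,x)$ has a unique solution $z$, and $x,y,z$ are Lebesgue points of $k,C,\bar c$ respectively. Then $C(y)=\bar c(z)\in J(z)$. By \eqref{chain}, almost every point of $\{\partial_x\psi>0\}$ is regular.

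\begin{theorem}\label{thm:relax}
At every regular point of an admissible potential,
\begin{equation}\label{relax}
-\partial_t\psi=\min\Bigl\{f(s,c,k),\ s\min_{\gamma\in J(z)}m(\gamma,k)\Bigr\}.
\end{equation}
If \eqref{R} holds, then $\psi$ solves \eqref{HJ} a.e.
\end{theorem}

\begin{proof}
The rescalings of $\psi$ at a regular point form a blow-up of type $(C(y),k(x),J(z))$ with a linear limit. Lemma~\ref{lem:blow} gives the inequality $\ge$ in \eqref{relax}, and also $-\partial_t\psi\le f(s,c,k)$.

In particular $\partial_t\psi<0$, so $z<x$. For $\gamma\in J(z)$ and $x'>x$, \textbf{(S)} gives
\[
\psi\Bigl(t+\int_x^{x'}\frac{d\xi}{m(\gamma,k(\xi))},\,x'\Bigr)\ge y .
\]
Differentiating at $x'=x$ yields $-\partial_t\psi\le s\,m(\gamma,k)$. This proves \eqref{relax}. The last claim follows, since $\partial_t\psi=0$ a.e.\ on $\{s=0\}$ by \eqref{speed}.
\end{proof}

\section{Estimates near the Vacuum}\label{sec:vac}

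Let $\psi^1,\psi^2$ be admissible potentials with the same data, and let $T^1,T^2$ be their arrival times. Near the vacuum these times are not Lipschitz. There, however, the flux is almost quadratic, so $T^1$ and $T^2$ can be compared along a curve. The error is proportional to the distance travelled, which is negligible when the motion is slow.

\begin{theorem}\label{thm:curve}
For every $\eta>0$ there is $\Lambda$, depending only on $f$ and $\eta$, with the following property. For each $(t_0,x_0)\in\Omega$ there are nondecreasing Lipschitz functions $X,Y$ on $[0,t_0]$ with $X(t_0)=x_0$, $Y(t_0)=\psi^2(t_0,x_0)$ and
\begin{equation}\label{c1}
\psi^2(t,X(t))\le Y(t),\qquad\dot X\le\Lambda,\qquad\dot X^2\le\Lambda\dot Y.
\end{equation}
Let $t_*=\max\{t:X(t)=X(0)\}$ and $u(t)=T^1(X(t),Y(t))$. If $t_*<t_0$, then $u(t_*+)=0$ and, for $t_*<t'\le t''\le t_0$,
\begin{gather}
T^2(X(t'),Y(t'))\le t',\label{c2}\\
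u(t'')-u(t')\le(1+\eta)(t''-t')+\Lambda\bigl(X(t'')-X(t')\bigr).\label{c3}
\end{gather}
\end{theorem}

We use the viability theorem \cite[Section 4.2]{CLSW} in the following form. Let $S\subset\R^d$ be closed, and let $\mathcal V$ be a bounded upper semicontinuous multifunction with nonempty compact convex values. Suppose that $\min_{v\in\mathcal V(P)}v\cdot\zeta\le0$ for every $P\in S$ and every proximal normal $\zeta$ to $S$ at $P$. Then from each point of $S$ there starts a trajectory of $\dot P\in\mathcal V(P)$ that remains in $S$.

\begin{proof}
Take $\ve>0$ with $(1+\ve)^3\le1+\eta$. Since $e$ is positive and uniformly continuous, there is $K\ge1$ such that
\begin{equation}\label{emod}
\frac{e(\sigma,\gamma,\kappa)}{e(\sigma',\gamma',\kappa')}\le1+\ve+K\bigl(|\sigma-\sigma'|+|\gamma-\gamma'|+|\kappa-\kappa'|\bigr).
\end{equation}
The constants $K_i$ below depend only on $f$ and $\eta$.

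\step1 Take continuous functions $k_n,C_n$ with values in $[0,1]$ that converge to $k,C$ in $\mathbf L^1_{loc}$. Set
\[
\rho_1(x,\kappa)=1+K|\kappa-k_n(x)|,\qquad\rho_2(y,\gamma)=1+K|\gamma-C_n(y)|.
\]
Let $\alpha_n,\beta_n$ be the primitives, vanishing at $0$, that correspond to $a=1/\rho_1$ and $b=\rho_2$. They are uniformly bi-Lipschitz and converge locally uniformly to the identity. Define $w_n$ by $w_n(t,\alpha_n(x))=\beta_n(\psi^2(t,x))$.

Let $(\tau,p)$ be a proximal subgradient of $w_n$ at a point with $t>0$. Then $0\le p\le(1+K)^2$. Condition \textbf{(E)} for minima gives $\gamma,\kappa$ and $\sigma=p/(\rho_1\rho_2)$ such that
\[
-\tau\le\rho_2f(\sigma,\gamma,\kappa)=\frac{p^2e(\sigma,\gamma,\kappa)}{\rho_1^2\rho_2}\le Ep^2,\qquad E:=e_n\,(1+\ve+Kp).
\]
Here $e_n=e(0,C_n(y),k_n(x))$, and we used \eqref{emod}. The pair $(V,W)=(2Ep,Ep^2)$ therefore satisfies $\tau+pV-W\ge0$. Since $V^2=4EW$ and $p\le V/\mu$, it also satisfies
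\begin{equation}\label{vel}
0\le V,W\le K_1,\qquad\ell(V)\le e_nW,\qquad\text{where }\ \ell(V)=\frac{V^2}{4(1+\ve+KV/\mu)} .
\end{equation}
The function $\ell$ is convex. Apply the viability theorem to the epigraph of $w_n$, with the velocities $-(1,V,W)$ subject to \eqref{vel}. For $t\le0$ we take the convex hull of these velocities and $0$.

Returning to the original variables, we get equi-Lipschitz nondecreasing curves $(X_n,Y_n)$ on $[0,t_0]$. They have the required end point and satisfy $\psi^2(t,X_n)\le Y_n$. The derivatives $V,W$ of $\alpha_n(X_n),\beta_n(Y_n)$ satisfy \eqref{vel}, with $e_n$ evaluated at $(X_n,Y_n)$. Let $(X,Y)$ be the uniform limit of a subsequence. By convexity $\ell(\dot X)\le\dot Y/\mu$. Hence \eqref{c1} holds, with a constant $K_2$ in place of $\Lambda$.

\step2 Fix constants $\gamma,\kappa$ and let $d_n=|C_n(Y_n)-\gamma|+|k_n(X_n)-\kappa|$. By \eqref{emod} and \eqref{vel}, $\ell(V)/(1+Kd_n)\le(1+\ve)e(0,\gamma,\kappa)W$. Hence
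\[
\ell(V)\le(1+\ve)e(0,\gamma,\kappa)W+Kd_n\ell(V),\qquad\ell(V)\le K_3\min\{\dot X_n,\dot Y_n\}.
\]
Integrate over $[t,t+h]$, use Jensen's inequality and let $n\to\infty$. Denoting increments by $\Delta$, we obtain
\[
h\,\ell\Bigl(\frac{\Delta X}h\Bigr)\le(1+\ve)e(0,\gamma,\kappa)\Delta Y+K_4\int_{X(t)}^{X(t+h)}\!|k-\kappa|+K_4\int_{Y(t)}^{Y(t+h)}\!|C-\gamma|.
\]
For a.e.\ $t$ with $\dot X>0$ we have $\dot Y>0$, and $X(t),Y(t)$ are Lebesgue points of $k,C$. Choose $\kappa=\kappa_0:=k(X(t))$ and $\gamma=\gamma_0:=C(Y(t))$, divide by $h$ and let $h\to0$. With $e_0=e(0,\gamma_0,\kappa_0)$ this gives
\begin{equation}\label{action}
\frac{\dot X^2}{4e_0\dot Y}\le(1+\ve)\Bigl(1+\ve+\frac K\mu\dot X\Bigr).
\end{equation}

\step3 On any time interval $(\Delta X)^2\le K_2\,|\{\dot X>0\}|\,\Delta Y$, where the measure is taken within that interval. So \eqref{Tineq} shows that, for $i=1,2$,
\begin{equation}\label{rough}
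T^i(X(t''),Y(t''))\le t+\frac{K_2}{4\mu}\bigl|\{\dot X>0\}\cap[t',t'']\bigr|
\end{equation}
whenever $\psi^i(t,X(t'))\le Y(t')$ and $X(t')<X(t'')$.

Given $t_1>t_*$, let $t''\le t_1$ be the first time at which $X=X(t_1)$. Apply \eqref{rough} with $i=2$ and $t=t'\uparrow t''$. Since $T^2$ is nonincreasing in $y$, this proves \eqref{c2} at $t_1$.

With $i=1$ and $t=t'=0$, \eqref{rough} shows that $u$ is finite on $(t_*,t_0]$ and that $u(t_*+)=0$. With $i=1$ and $t=u(t')$, it shows that
\[
u(t)-\frac{K_2}{4\mu}\bigl|\{\dot X>0\}\cap[0,t]\bigr|
\]
is nonincreasing on $(t_*,t_0]$. (If $X(t')=X(t'')$, use monotonicity in $y$ instead.) Thus $u$ is differentiable a.e., $\Delta u\le\int\dot u$, and $\dot u\le0$ a.e.\ on $\{\dot X=0\}$.

\step4 It remains to bound $\dot u$ at a time $t$ as in \eqref{action} at which $\dot u>0$. At such a time $u>0$, so $\psi^1(u,X)=Y$ near $t$. The rescalings of $\psi^1$ at $(u(t),X(t))$ contain a blow-up of type $(\gamma_0,\kappa_0,[0,1])$. Its limit satisfies $\phi(0,0)=0$ and $\phi(\dot u,\dot X)=\dot Y$.

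By Lemma~\ref{lem:blow} and $m\ge1$, we have $\partial_t\phi+\min\{f_0(\partial_x\phi),\partial_x\phi\}\le0$ a.e. This bounds the derivative of $\phi$ in the direction $(\dot u,\dot X)$, and gives
\[
\dot Y\le\max_{0\le\sigma\le1}\bigl[\sigma\dot X-\dot u\min\{f_0(\sigma),\sigma\}\bigr].
\]
A maximum point $\sigma$ is positive, since $\dot Y>0$. So either $\dot u\le\dot X$ or, by \eqref{emod},
\[
\dot u\le\frac{\sigma\dot X-\dot Y}{f_0(\sigma)}\le\frac{(1+\ve+K\sigma)(\sigma\dot X-\dot Y)}{e_0\sigma^2}\le(1+\ve)\frac{\dot X^2}{4e_0\dot Y}+\frac K\mu\dot X .
\]
By \eqref{action}, in both cases $\dot u\le(1+\ve)^3+K_5\dot X$. This proves \eqref{c3}.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

For $v\ge1$ define $H(v,\gamma,\kappa)=v\sigma$, where $\sigma$ is determined by $f(\sigma,\gamma,\kappa)=1/v$. Formally $\partial_xT=H(-\partial_yT,C(y),k(x))$. Since $H=1/g(\sigma,\gamma,\kappa)$, the continuous function $H$ first decreases strictly and then increases strictly in $v$. Moreover
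\[
\min_vH=\frac1m=:A(\gamma,\kappa),\qquad H\ge\sqrt{\mu v}.
\]
Let $L=\max\partial_\sigma f\ge1$, so that $1/L\le A\le1$. The values $a,b,\gamma,\kappa$ provided by \textbf{(E)} satisfy
\begin{align}
b\ge1,\quad a&\le H(b,\gamma,\kappa)&&\text{at a maximum with }\theta'=1,\label{Emax}\\
b\ge1,\quad a&\ge H(b,\gamma,\kappa)+\frac{\lambda-1}L&&\text{at a minimum with }\theta'\ge\lambda>1.\label{Emin}
\end{align}
Indeed $a=\sigma b$, with $f(\sigma,\gamma,\kappa)\le1/b$ in the first case and $f(\sigma,\gamma,\kappa)\ge\lambda/b$ in the second.

\begin{theorem}\label{thm:uniq}
Two admissible potentials with the same data coincide.
\end{theorem}

\begin{proof}
Otherwise, after exchanging indices, $T^1(\hat x,\hat y)>T^2(\hat x,\hat y)$ at some point. By \eqref{HL1} and \eqref{HL2} we have $\psi^1(t/\mu^2,x)\le\psi^2(t,x)$, and so $T^1\le\mu^{-2}T^2$.

\step1 \emph{Choice of the constants.} Fix $\eta\in(0,1)$ so small that, with $\lambda=1+3\eta$ and $\Theta(t)=\lambda t+\eta t^2$,
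\[
4\omega:=T^1(\hat x,\hat y)-\Theta(T^2(\hat x,\hat y))>0 .
\]
Take $\Lambda$ from Theorem~\ref{thm:curve}. Set $\nu=\eta/(2L)$, $\ve_0=4\mu\eta/(9\Lambda)$ and
\[
P_0=\sup_{j\ge2}\Bigl[(\Lambda+1)(j+1)-\frac\eta\Lambda(1+\ve_0)^{j-2}\Bigr]_+,\qquad P=2P_0+4 .
\]
Choose $M$ such that
\begin{equation}\label{Hmod}
|H(v,\gamma,\kappa)-H(v,\gamma,\kappa')|\le\nu+M|\kappa-\kappa'|\qquad\text{for }1\le v\le(P+2)^2/\mu.
\end{equation}
The same estimate then holds for $A$. Choose a continuous $\tilde k:\R\to[0,1]$ with $M\|k-\tilde k\|_{\mathbf L^1(\R)}\le\omega$. For $\delta>0$ set
\begin{gather*}
w(x)=M\int_{-\infty}^x|k-\tilde k|,\qquad\pi(r)=\frac P{2\delta}(2\delta-r)_+^2,\\
R(x,x')=\pi(x'-x)+w(x)+w(x')+\nu\bigl(\sqrt{1+(x-\hat x)^2}-1\bigr).
\end{gather*}
On the set $\{x'\ge x+\delta\}$ consider
\[
\Phi(x,x',y)=T^1(x,y)-\Theta(T^2(x',y))-R(x,x'),
\]
with $\Phi=-\infty$ where $T^2(x',y)=\infty$. For small $\delta$ we have $\Phi(\hat x,\hat x+2\delta,\hat y)\ge\omega$.

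On $\{\Phi>0\}$, the inequality $T^1(x,y)\le\mu^{-2}T^2(x',y)$ bounds $T^2(x',y)$ and $|x|$, independently of $\delta$. On that set $T^1>0$, so $y\le\bar\psi(x)$. We also have $y\ge\bar\psi(x)-T^2(x',y)$, and $x'-x\le T^2(x',y)/\mu$ by \eqref{speed}. Thus $\{\Phi>0\}$ is bounded. By Lemma~\ref{lem:T}, $\Phi$ is upper semicontinuous on $\{y\le\bar\psi(x)\}$. Hence $\Phi$ attains its maximum $\Phi_0\ge\omega$ at a point $(x_0,x_0',y_0)$.

We now fix $\delta$ so small that $M|\tilde k(x)-\tilde k(x_0)|\le\nu$ for $|x-x_0|\le2\delta$. This is possible because $x_0$ stays in a fixed bounded set.

\step2 \emph{We claim that $x_0'>x_0+\delta$.} Suppose that $x_0'=x_0+\delta$, so that the term $\pi$ equals $P\delta/2$. Take $t_0>T^2(x_0',y_0)$ with $\Theta(t_0)\le\Theta(T^2(x_0',y_0))+\delta$, and apply Theorem~\ref{thm:curve} at $(t_0,x_0')$. Then
\[
\bar\psi(X(0))\le Y(0)\le Y(t_0)<y_0\le\bar\psi(x_0).
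\]
Hence $X(0)<x_0$ and $T^1(x_0,y_0)\le u(t_0)$.

Let $n\ge1$ be the largest integer with $x_0'-n\delta>X(0)$. For $1\le i\le n$ choose $t_i$ with $X(t_i)=x_0'-i\delta$, and set $\tau_i=t_0-t_i$. Let $j$ be the first index in $\{2,\dots,n\}$ with $\tau_j\le(1+\ve_0)\tau_{j-1}$, and let $j=n+1$ if there is none. Since $\tau_1\ge\delta/\Lambda$, we have $\tau_{j-1}\ge(1+\ve_0)^{j-2}\delta/\Lambda$. Therefore
\begin{equation}\label{pig}
(\Lambda+1)(j+1)\delta-\eta\tau_{j-1}\le P_0\delta .
\end{equation}

If $j=n+1$, then \eqref{c3} and $u(t_*+)=0$ give $u(t_0)\le(1+\eta)t_0+\Lambda j\delta$. By \eqref{pig},
\[
\Phi_0\le u(t_0)-\lambda t_0+\delta-P\delta/2\le(P_0+1-P/2)\delta<0,
\]
a contradiction.

If $j\le n$, set $\xi=X(t_j)-2\delta=x_0-(j+1)\delta$. By \eqref{c1},
\[
Y(t_{j-1})-Y(t_j)\ge\frac{\delta^2}{\Lambda(\tau_j-\tau_{j-1})}\ge\frac{\delta^2}{\Lambda\ve_0\tau_{j-1}}.
\]
Since $X(t_{j-1})-\xi=3\delta$, \eqref{Tineq} gives $u(t_{j-1})\le T^1(\xi,Y(t_j))+\eta\tau_{j-1}$. Together with \eqref{c3} and \eqref{c2}, this yields
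\begin{gather*}
T^1(x_0,y_0)-T^1(\xi,Y(t_j))\le(1+2\eta)\tau_{j-1}+\Lambda(j-1)\delta,\\
\Theta(T^2(x_0',y_0))-\Theta\bigl(T^2(X(t_j),Y(t_j))\bigr)\ge\lambda\tau_j-\delta .
\end{gather*}
Since $w$ is nondecreasing and $\nu\le1$, we also have $R(x_0,x_0')-R(\xi,X(t_j))\ge P\delta/2-(j+1)\delta$. By \eqref{pig},
\[
\Phi_0-\Phi(\xi,X(t_j),Y(t_j))\le(P_0+1-P/2)\delta<0 .
\]
This contradicts maximality and proves the claim.

\step3 \emph{The speed limit.} Set $p=-\pi'(x_0'-x_0)\in[0,P)$, $\kappa_0=\tilde k(x_0')$ and
\[
\mathcal J=\bigcup\{J(z):z\le x_0,\ \bar\psi(z)=y_0\}.
\]
Since $T^2(x_0',y_0)$ is finite, $\inf\bar\psi<y_0\le\bar\psi(x_0)$. So $\mathcal J$ is a nonempty compact interval.

Let $\gamma\in\mathcal J$ and $x_0+\delta<x'<x_0'$. We use maximality and \textbf{(S)}, and then $3\eta A\ge6\nu$ and \eqref{Hmod}:
\begin{align*}
\pi(x'-x_0)-\pi(x_0'-x_0)&\ge\int_{x'}^{x_0'}\bigl(\lambda A(\gamma,k)+M|k-\tilde k|\bigr)\\
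&\ge\int_{x'}^{x_0'}\bigl(A(\gamma,\tilde k)+5\nu\bigr).
\end{align*}
Letting $x'\uparrow x_0'$ gives $p\ge A(\gamma,\kappa_0)+5\nu$. In particular $p>0$. Hence $x_0'-x_0<2\delta$ and $M|\tilde k(x_0)-\kappa_0|\le\nu$.

By the shape of $H$, for $\gamma$ in a closed neighborhood of $\mathcal J$ in $[0,1]$ we have
\begin{equation}\label{vpm}
\{v\ge1:H(v,\gamma,\kappa_0)\le p-4\nu\}=[v_-(\gamma),v_+(\gamma)],
\end{equation}
with continuous functions $v_-<v_+\le P^2/\mu$. Extend them continuously to $[0,1]$, keeping $v_-<v_+$, and define
\[
B(y)=\int_{y_0}^yv_-(C),\qquad Z(y)=\int_{y_0}^y(v_+-v_-)(C).
\]
The map $Z$ is bi-Lipschitz.

\step4 \emph{Doubling the label.} On a small closed cube centered at $(x_0,x_0',y_0,y_0)$, intersected with $\{y'\le y\}$, we maximize
\begin{multline*}
\Phi_\ve=T^1(x,y)-\Theta(T^2(x',y'))-R(x,x')+B(y)-B(y')\\
-\Bigl(\frac{Z(y)-Z(y')}\ve-1\Bigr)^2-Z(y)^2-(x-x_0)^2-(x'-x_0')^2 .
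\end{multline*}
The cube is so small that $x'>x+\delta$ and $|B(y)-B(y')|<\omega/2$ on it. The point $(x_0,x_0',y_0,Z^{-1}(-\ve))$ shows that $\sup\Phi_\ve\ge\Phi_0-o(1)$ as $\ve\to0$.

The sum of the first three terms is at most $\Phi(x,x',y)\le\Phi_0$. So $\Phi_\ve\ge\omega/2$ implies $y\le\bar\psi(x)$, and the maximum is attained by Lemma~\ref{lem:T}. At a maximum point $(x,x',y,y')$ the four squares are bounded. Hence $y-y'\to0$, and then all four squares tend to zero. For small $\ve$ the maximum point is therefore interior, with $y'<y\le\bar\psi(x)$. Set
\[
\vartheta=-\frac2\ve\Bigl(\frac{Z(y)-Z(y')}\ve-1\Bigr).
\]

Freeze $(x,y)$. By the equality in \eqref{inv}, we obtain a local minimum as in \textbf{(E)} for $\psi^2$, at the point $(T^2(x',y'),x')$ and with $\theta=\Theta$. Then \eqref{Emin} gives $\gamma_2,\kappa_2$ with
\begin{equation}\label{two}
\begin{gathered}
p-M|\kappa_2-\tilde k(x')|+o(1)\ge H(b_2,\gamma_2,\kappa_2)+6\nu,\\
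b_2=\bigl[v_-+\vartheta(v_+-v_-)\bigr](\gamma_2)\ge1 .
\end{gathered}
\end{equation}
Next freeze $(x',y')$. By the inequality in \eqref{inv}, we obtain a local maximum for $\psi^1$, at $(T^1(x,y),x)$ and with $\theta(t)=t$. Then \eqref{Emax} gives $\gamma_1,\kappa_1$ with
\begin{equation}\label{one}
\begin{gathered}
p-\nu+M|\kappa_1-\tilde k(x)|-o(1)\le H(b_1,\gamma_1,\kappa_1),\\
b_1=\bigl[v_-+(\vartheta-2Z(y))(v_+-v_-)\bigr](\gamma_1)\ge1 .
\end{gathered}
\end{equation}
Here $\gamma_i\in J(z_i)$, with $\bar\psi(z_1)=y$ and $\bar\psi(z_2)=y'$. We have $z_1\le x$ by \textbf{(E)}, and $z_2<x$ because $y'<\bar\psi(x)$. Therefore $\operatorname{dist}(\gamma_i,\mathcal J)\to0$.

By \eqref{two}, $b_2$ lies in the range of \eqref{Hmod}, and $H(b_2,\gamma_2,\kappa_0)\le p-5\nu+o(1)$. So \eqref{vpm} gives $\vartheta\in[0,1]$ for small $\ve$. Since $Z(y)\to0$, it follows that $b_1$ also lies in the range of \eqref{Hmod}, and that
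\[
H(b_1,\gamma_1,\kappa_0)\le p-4\nu+o(1).
\]
On the other hand \eqref{one}, \eqref{Hmod} and $M|\tilde k(x_0)-\kappa_0|\le\nu$ give $H(b_1,\gamma_1,\kappa_0)\ge p-3\nu-o(1)$. This contradiction proves the theorem.
\end{proof}

\section{Strong Convergence}\label{sec:strong}

The following lemma takes the place of compensated compactness. Let $Q=(0,1)\times(-1,1)$, with normalized Lebesgue measure.

\begin{lemma}\label{lem:rigid}
Let $(\phi_n)$ be a blow-up of type $(\gamma_0,\kappa_0,I)$ with $m_0=m(\gamma_0,\kappa_0)$, whose limit is $\sigma_0x-f_0(\sigma_0)t$. Then $s_n:=\partial_x\phi_n\to\sigma_0$ in $\mathbf L^1(Q)$.
\end{lemma}

\begin{proof}
\textbf{1.} We keep the names $k_n,C_n$ for the rescaled coefficients. Here $\hat f_0=f_0$. By \eqref{chain}, $|C_n(\phi_n)-\gamma_0|s_n\to0$ in $\mathbf L^1(Q)$. So \eqref{relax} gives
\begin{equation}\label{approx}
\partial_t\phi_n+f_0(s_n)\to0\quad\text{in }\mathbf L^1(Q).
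\end{equation}
Along a subsequence, the distributions of the functions $s_n$ converge to a probability measure $\nu$ on $[0,1]$ with mean $\sigma_0$. We must show that $\nu(\{\sigma_0\})=1$, and we may assume $0<\sigma_0<1$. Set
\[
h(\varsigma)=f_0(\varsigma)-f_0(\sigma_0)-f_0'(\sigma_0)(\varsigma-\sigma_0),\qquad\omega_\pm(r)=\max_{0<r'\le r}\frac{|h(\sigma_0\pm r')|}{r'},
\]
and let $\sigma^*$ be the inflection point of $f_0$.

\step2 Suppose $\sigma_0\le\sigma^*$. Let $\sigma=\sigma_0+\rho$ with $\rho>0$ small, and take $a,b$ from Lemma~\ref{lem:bar}(i). Define
\[
W_n=\beta_n(\phi_n)-\alpha_n(x)+f_0(\sigma)t,\qquad W_n^\sharp(t,x)=\max_{x\le x'\le1}W_n(t,x').
\]
Both sequences are equi-Lipschitz and converge uniformly on $Q$ to $(f_0(\sigma)-f_0(\sigma_0))t-\rho x$. By \eqref{chain}, \eqref{speed} and \eqref{approx},
\[
\nabla W_n-\bigl(f_0(\sigma)-f_0(s_n),\,s_n-\sigma\bigr)\to0\quad\text{in }\mathbf L^1(Q).
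\]
On $E_n=\{W_n^\sharp=W_n\}$ the two gradients agree a.e., so $\partial_xW_n\le0$ a.e.\ there. Outside $E_n$ we have $\partial_xW_n^\sharp=0$.

We claim that $\partial_tW_n^\sharp\le\eta$ a.e.\ outside $E_n$, except in a strip $x>1-o(1)$. Off such a strip, the maximum defining $W_n^\sharp(t,x)$ is attained at some $x'\in(x,1)$. If $\partial_tW_n^\sharp(t,x)$ exists, there is a $\mathbf C^1$ function $\chi$ that touches $W_n^\sharp(\cdot,x)$ from above at $t$. Then $W_n-\chi$ has a local maximum at $(t,x')$. For large $n$, \textbf{(E)} and Lemma~\ref{lem:bar}(i) give $f_0(\sigma)-\eta\le f_0(\sigma)-\chi'(t)$, which is the claim.

Now integrate $\nabla W_n^\sharp$ over $Q$. Pass to a limit of the distributions of $s_n$ restricted to $E_n$, first as $n\to\infty$ and then as $\eta\to0$. We obtain a measure $0\le\nu'\le\nu$, supported in $[0,\sigma]$, such that
\begin{equation}\label{mom}
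\int(\sigma-\varsigma)\,d\nu'=\rho,\qquad\int\bigl(f_0(\sigma)-f_0(\varsigma)\bigr)\,d\nu'\ge f_0(\sigma)-f_0(\sigma_0).
\end{equation}
These relations imply $\int h\,d\nu'\le|h(\sigma)|$, and hence $\int_{[0,\sigma_0]}h\,d\nu'\le2\rho\,\omega_+(\rho)$.

Fix $N\ge2$. On $[0,\sigma_0]$ the function $h$ is convex and nonnegative. Thus
\[
h(\varsigma)\ge\omega_-(N\rho)(\sigma_0-\varsigma)\ge\tfrac12\omega_-(N\rho)(\sigma-\varsigma)\qquad\text{for }\varsigma\le\sigma_0-N\rho .
\]
Splitting the first integral in \eqref{mom} and dividing by $\rho$, we get
\begin{equation}\label{atom}
1\le\nu(\{\sigma_0\})+(N+1)\,\nu\bigl(\{0<|\varsigma-\sigma_0|\le N\rho\}\bigr)+4\frac{\omega_+(\rho)}{\omega_-(N\rho)} .
\end{equation}

\step3 Suppose $\sigma_0\ge\sigma^*$. We repeat the argument with $\sigma=\sigma_0-\rho$, with Lemma~\ref{lem:bar}(ii), and with the minimum over $x\le x'\le1$ in place of the maximum. Now $\nu'$ is supported in $[\sigma,1]$, $\int(\varsigma-\sigma)\,d\nu'=\rho$, and the inequality in \eqref{mom} is reversed. Since $h$ is concave on $[\sigma_0,1]$, we obtain \eqref{atom} with $\omega_+$ and $\omega_-$ exchanged.

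\step4 Let $\rho\to0$ with $N$ fixed. The middle term in \eqref{atom} tends to zero. If $\sigma_0\ne\sigma^*$, then $f_0''(\sigma_0)\ne0$ and the last quotient tends to $1/N$.

If $\sigma_0=\sigma^*$, both versions of \eqref{atom} hold. We may then replace the quotient by $\omega(\rho)/\omega(N\rho)$, where $\omega=\max\{\omega_+,\omega_-\}$. Its lower limit is at most $1/N$, since otherwise iteration would contradict $0<\omega(r)\le\text{const}\cdot r$.

In all cases $\nu(\{\sigma_0\})\ge1-4/N$, and $N$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Theorems~\ref{thm:exist} and~\ref{thm:uniq}, Lemma~\ref{lem:closed} and Ascoli's theorem. Under \eqref{R}, the entropy solution exists by Theorem~\ref{thm:relax} and Lemma~\ref{lem:pot}.

To prove \eqref{trace}, we show that for a.e.\ $x_0$
\begin{equation}\label{loc}
\frac1{r^2}\int_0^r\!\!\int_{x_0-r}^{x_0+r}|s(t,x)-\bar s(x)|\,dx\,dt\to0\quad\text{as }r\to0.
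\end{equation}
At a Lebesgue point with $\bar s(x_0)=0$ this follows from \eqref{speed}. For a.e.\ other $x_0$, every sequence of rescalings of $\psi$ at $(0,x_0)$ contains a blow-up of type $(\bar c(x_0),k(x_0),J(x_0))$, and $\hat f_0=f_0$ by \eqref{R}. By Lemma~\ref{lem:blow}, its limit is the viscosity solution of $\partial_t\phi+f_0(\partial_x\phi)=0$ with initial value $\bar s(x_0)x$. This solution is linear, so Lemma~\ref{lem:rigid} gives \eqref{loc}. Integration in $x_0$ and dominated convergence yield \eqref{trace}.

For (iii), let $d$ be a weak$^*$ limit of a subsequence of $|s_n-s|$. Since $0\le s_n\overset*\rightharpoonup s$, we have $d=0$ a.e.\ on $\{s=0\}$. Let $(t_0,x_0)$ be a regular point of $\psi$, and a Lebesgue point of $s$ and $d$, whose $z$ satisfies \eqref{R}. Set $y_0=\psi(t_0,x_0)$ and $r_j=1/j$. By Lemma~\ref{lem:closed}, we can choose $n_j\ge j$ so large that:
\begin{itemize}
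\item $\|\psi_{n_j}-\psi\|_\infty$, $\|k_{n_j}-k\|_{\mathbf L^1}$ and $\|C_{n_j}-C\|_{\mathbf L^1}$ are at most $r_j^2$ on fixed neighborhoods of $(t_0,x_0)$, $x_0$ and $y_0$;
\item the means of $|s_{n_j}-s|$ and of $d$ over $(t_0,x_0)+r_jQ$ differ by at most $r_j$.
\end{itemize}
By \eqref{conv} and the uniqueness of $z$, the rescalings of $\psi_{n_j}$ form a blow-up of type $(C(y_0),k(x_0),J(z))$. Its limit is the differential of $\psi$, which by \eqref{relax} and \eqref{R} has the form required in Lemma~\ref{lem:rigid}. That lemma gives $d(t_0,x_0)=0$.

Thus $s_n\to s$ in $\mathbf L^1_{loc}$. Finally, the weak limits in Lemma~\ref{lem:closed} give $(c_n-c)^2s_n\to0$ in $\mathbf L^1_{loc}$, and so $c_ns_n\to cs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\textbf{1.} The function $m$ is now strictly decreasing in $\gamma$. So \eqref{R} means that $\bar c=\bar c^+$ a.e., which is equivalent to (a). By Theorem~\ref{thm:main}, (a) implies (b). Clearly (b) implies (c).

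\step2 Assume (c), and let $\bar s(x)$ be the maximum point of $g(\cdot,\bar c(x),k(x))$. Then $\inf\bar s>0$, so $\bar\psi$ is bi-Lipschitz and $C^+=\bar c^+\circ\bar\psi^{-1}$ is the essential upper limit of $C$. Let $\psi$ be the potential of a weak solution that satisfies \eqref{trace}. We claim that
\begin{equation}\label{nec}
f(s,C(\psi),k)\le s\,m(C^+(\psi),k)\quad\text{a.e.}
\end{equation}
Fix a rational $\gamma\in[0,1]$, and let $G$ be a primitive of the indicator function of $\{C>\gamma\}$. By \eqref{chain} and \eqref{HJ},
\[
\partial_tG(\psi)+m(\gamma,k)\,\partial_xG(\psi)\ge0\quad\text{a.e.}
\]
By continuity, $G(\psi)$ is nondecreasing along every curve $t=t_0+\int_{x_0}^xd\xi/m(\gamma,k(\xi))$.

If $C^+(y)>\gamma$, then $G$ is not constant near $y$. Apart from countably many such $y$, we then have $G(y')<G(y)$ for all $y'<y$. So $\psi(t_0,x_0)=y$ implies $\psi\ge y$ along the forward curve. Differentiating at a regular point gives $-\partial_t\psi\le s\,m(\gamma,k)$. Letting $\gamma\uparrow C^+(y)$ proves \eqref{nec}; the case $C^+(y)=0$ is trivial.

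By \eqref{trace} we can apply \eqref{comp} to the potentials $\psi(rt,x)$ as $r\to0$. In the limit, \eqref{nec} becomes
\[
\bar s\,m(\bar c,k)=f(\bar s,\bar c,k)\le\bar s\,m(\bar c^+,k)\quad\text{a.e.}
\]
Hence $\bar c=\bar c^+$ a.e., which is (a).

\step3 Let $\bar c$ be the indicator function of a dense open set $O\subset\R$ whose complement has positive measure. Let $\bar k=0$, let $\bar s$ be constant and equal to the maximum point $\sigma_1$ of $g(\cdot,1,0)$, and set $m_1=m(1,0)$. Let $\psi$ be the admissible potential.

Since $1\in J(z)$ for every $z$, \eqref{relax} gives $\partial_t\psi+m_1\partial_x\psi\ge0$. Hence $\psi\ge\sigma_1(x-m_1t)$. The approximations used in Theorem~\ref{thm:exist} are viscosity subsolutions of $\partial_t\psi+f(\partial_x\psi,1,0)=0$, so comparison gives the opposite inequality.

Thus $\psi=\sigma_1(x-m_1t)$. Since $f(\sigma_1,0,0)>m_1\sigma_1$, equation \eqref{HJ} fails on the set $\{x-m_1t\notin O\}$, which has positive measure. These data therefore have no entropy solution.
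\end{proof}

\end{document}
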